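\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Irreducible representations of central sequence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enders and Shulman proved that the central sequence algebra $F(A)$ of a separable C*-algebra $A$ is $k$-subhomogeneous exactly when $A$ satisfies Fell's condition of order $k$. This determines the largest dimension of an irreducible representation of $F(A)$. We construct an explicit separating family of irreducible representations of $F(A)$ and use it to find all the finite dimensions that occur:

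\medskip

If $A$ has finite nuclear dimension, then $F(A)$ has an irreducible representation of dimension $d$ if and only if $A$ has a dimension drop of order $d$.

\medskip

\noindent The assumption on nuclear dimension cannot be omitted.

\noindent For arbitrary separable $A$ we show that $F(A)$ is residually finite-dimensional if and only if $A$ has bounded trace, and that otherwise $F(A)$ contains the cone over every separable C*-algebra. We also show that $F(A)$ and its relative versions are either subhomogeneous or non-exact, which answers a question of Farah and Hirshberg.
\end{abstract}

\maketitle

\section*{Introduction}

The bounded sequences which asymptotically commute with a separable C*-algebra $A$, taken modulo those which asymptotically annihilate it, form Kirchberg's central sequence algebra $F(A)$ (\cite{Kirchberg}). This algebra can rarely be computed, so one would like to read off its representation theory from that of $A$.

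The first results of this kind are due to Akemann and Pedersen (\cite{AP}), who related triviality of central sequences to continuous trace, and to Phillips (\cite{Phillips}), who asked when any two central sequences asymptotically commute. Ando and Kirchberg showed that this forces $A$ to be type I (\cite{AK}). For unital subhomogeneous $A$, Hadwin and Pendharkar showed that it happens exactly when all pointwise limits of irreducible representations are multiplicity free (\cite{HP}). The question was settled by Enders and Shulman (\cite{ES}): $F(A)$ is $k$-subhomogeneous if and only if $A$ satisfies Fell's condition of order $k$. They also proved that $F(A)$ is not residually type I when $K(H)\subsetneq A\subset B(H)$.

Later Farah and Hirshberg proved that the relative commutant of a separable subalgebra of an ultrapower is either subhomogeneous or non-exact (\cite{FH}). This applies to $F(A)$ when $A$ is unital. In general $F(A)$ lacks the saturation which their proof uses, and they left the dichotomy open for Kirchberg's algebras. Most recently, two preprints of OpenAI addressed one-dimensional representations. By \cite{OA1}, a unital separable $A$ is $\mathcal Z$-stable exactly when $F(A)$ has no characters. By \cite{OA2}, separable algebras of finite nuclear dimension without elementary subquotients are $\mathcal Z$-stable.

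Thus the largest dimension of an irreducible representation of $F(A)$ is understood, and so is dimension one. In this paper we treat the other finite dimensions, and we describe what happens when there is no largest one.\\

\noindent {\bf Main Theorem} Let $A$ be a separable C*-algebra and $k,d\in\mathbb N$.
\begin{enumerate}
\item The multiplicity representations of $F(A)$ are irreducible and form a separating family. Those lying over a given $\pi\in\hat A$ all have dimension at most $k$ if and only if $\pi$ satisfies Fell's condition of order $k$.
\item Suppose $A$ does not satisfy Fell's condition of any order. If $A$ has bounded trace, then $F(A)$ is residually finite-dimensional and maps onto $\prod_j M_{d_j}$ for some $d_1<d_2<\dots$. If not, then $F(A)$ contains $C_0((0,1],D)$ for every separable C*-algebra $D$.
\item Suppose $A$ has finite nuclear dimension. Then $F(A)$ has an irreducible representation of dimension $d$ if and only if $A$ has a dimension drop of order $d$. Every such representation is a limit, in the spectrum of $F(A)$, of $d$-dimensional multiplicity representations.
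\end{enumerate}

\medskip

A \emph{multiplicity representation} over $\pi$ is the natural action of $F(A)$ on the space of intertwiners from $\pi$ into an ultraproduct of irreducible representations of $A$. A \emph{dimension drop of order $d$} is a sequence of $d$-dimensional irreducible representations of a hereditary subalgebra of $A$ which converges pointwise to $d$ copies of one character. The algebra $A$ has \emph{bounded trace} if the positive elements $a$ with $\sup_{\pi\in\hat A}\operatorname{Tr}\pi(a)<\infty$ span a dense subspace.

Part (1) is a pointwise form of the theorem of \cite{ES} and implies it at once. To illustrate part (3), take the dimension drop algebra $Z_{p,q}$. By \cite{ES}, the largest dimension of an irreducible representation of $F(Z_{p,q})$ is $\max(p,q)$. We find that the dimensions are exactly $1$, $p$ and $q$. For $d=1$ the equivalence in (3) can also be deduced from \cite{OA2}; neither \cite{OA1} nor \cite{OA2} is used below.

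\medskip

We prove the Main Theorem in three steps.

\medskip

\begin{itemize}
\item Step 1: Show that the multiplicity representations are irreducible and separating.
\end{itemize}

\medskip

\noindent Irreducibility comes from a version of Kadison transitivity for central sequences. Its proof adapts the averaging argument of Kishimoto, Ozawa and Sakai (\cite[Section 3]{KOS}), which builds on work of Haagerup and of Futamura, Kataoka and Kishimoto. The relevance of \cite{KOS} to non-commutativity of $F(A)$ was noticed by Ozawa (\cite[Appendix]{AK}). Ultraproducts of irreducible representations were used in a similar spirit by Farah to compute relative bicommutants (\cite{Farah}).

\medskip

\begin{itemize}
\item Step 2: Show that unbounded multiplicities give large quotients or large subalgebras of $F(A)$.
\end{itemize}

\medskip

\noindent As in \cite{FH}, we lift matrix cones and pass to a limit. The new point is that the value of a multiplicity representation can be prescribed on the level of representing sequences, so no saturation of $F(A)$ is needed. Steps 1 and 2 work for Kirchberg's relative algebras, and we obtain a full answer to the question in \cite{FH}:\\

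\noindent {\bf Corollary \ref{dichotomy}.} If $A$ is a separable C*-subalgebra of an ultrapower $C_\omega$, then $F(A,C)$ is either subhomogeneous or non-exact.\\

\begin{itemize}
\item Step 3: Show that if $A$ has finite nuclear dimension, then $d$-dimensional irreducible representations of $F(A)$ are limits of $d$-dimensional multiplicity representations.
\end{itemize}

\medskip

\noindent We take a central cone over $M_d$ which no $d$-dimensional multiplicity representation detects. In each hereditary subalgebra of $A$ we dominate it by a bounded number of cones over $M_{d+1}$. We then make these cones central, using a technique of Winter (\cite{Winter}) and of Robert and Tikuisis (\cite{RT}). Without a bound on the nuclear dimension this step fails, even for a $3$-subhomogeneous algebra (Example \ref{Euler}).

\medskip

Section 1 collects the results we quote. Step 1 is carried out in Section 2. In Section 3 we compare multiplicities with Fell's condition and introduce dimension drops. Sections 4 and 5 contain Steps 2 and 3. In Section 6 we assemble the Main Theorem, characterize exactness and residual finite-dimensionality of $F(A)$, and show that $F(A)$ is primitive when $A$ is simple.

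\section{Preliminaries}

\subsection{Central sequence algebras}
Throughout, $\omega$ is a free ultrafilter on $\mathbb N$, and ``almost all $n$'' refers to $\omega$. The norm ultrapower of a C*-algebra $C$ is denoted by $C_\omega$. For a non-zero separable C*-subalgebra $A\subset C_\omega$ put
$$\Ann(A)=\{x\in C_\omega\;|\; xA=Ax=0\},\qquad F(A,C)=(A'\cap C_\omega)/\Ann(A).$$
Embedding $A$ in $A_\omega$ by constant sequences gives $F(A)=F(A,A)$. We regard representations of $F(A,C)$ as representations of $A'\cap C_\omega$.

\begin{lemma}[The $\epsilon$-test, {\cite[Lemma A.1]{Kirchberg}}]
Let $X_n$ be sets and let $f_n^{(j)}\colon X_n\to[0,\infty)$ be functions, $n,j\in\mathbb N$. Suppose that for all $N$ and $\epsilon>0$ there is $(s_n)\in\prod X_n$ with $\lim_\omega f_n^{(j)}(s_n)<\epsilon$ for $j\le N$. Then there is $(s_n)\in\prod X_n$ with $\lim_\omega f_n^{(j)}(s_n)=0$ for all $j$.
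\end{lemma}

So a countable system of conditions on bounded unknowns in an ultraproduct has a solution once each finite part has arbitrarily good approximate solutions. Commutation with $A$ is tested on a countable dense set, and an inequality $x\le y$ is tested by $\|(x-y)_+\|$.

Our source of approximately central elements is the following special case of \cite[Lemma 4.2]{KOS}. Here $\|\cdot\|_\wedge$ is the projective tensor norm.

\begin{theorem}\label{averaging}
Let $\pi$ be an irreducible representation of $A$, let $\Omega\in H_\pi$, let $G\subset A$ be finite and $\epsilon>0$. There are $v_1,\dots,v_r\in A$ with $\sum_l\|v_l\|^2\le1$ such that
$$\Big\|\pi\Big(\sum_l v_lv_l^*\Big)\Omega-\Omega\Big\|<\epsilon,\qquad
\Big\|\sum_l (av_l\otimes v_l^*-v_l\otimes v_l^*a)\Big\|_\wedge<\epsilon\quad(a\in G).$$
\end{theorem}

The second inequality gives $\|[a,\sum_l v_lbv_l^*]\|\le\epsilon\|b\|$ for $a\in G$ and for $b$ in any C*-algebra containing $A$.

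\subsection{Order zero maps and nuclear dimension}
By an \emph{order zero map} we mean a completely positive contractive (c.p.c.) map which preserves orthogonality. A finite sum of order zero maps with mutually orthogonal ranges is an order zero map. We use two further facts.

\medskip

\noindent (O1) An order zero map $\varphi\colon E\to A$, with $E$ finite-dimensional, has the form $\varphi=w\nu(\cdot)$. Here $w=\varphi(1)$, and $\nu\colon E\to A^{**}$ is a $*$-homomorphism commuting with $w$ such that $g(w)\nu(E)\subset A$ for all $g\in C_0((0,1])$ (\cite{WZ1}). Hence a non-zero order zero map $M_d\to M_r$ exists only if $r\ge d$, and for $r=d$ it is a positive multiple of an automorphism.

\medskip

\noindent (O2) The cone $C_0((0,1],M_d)$ is projective (\cite[Theorem 10.2.1]{Loring}). Equivalently, order zero maps on $M_d$ lift along surjective $*$-homomorphisms. In particular, order zero maps $M_d\to A_\omega$ may serve as unknowns in the $\epsilon$-test.

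\medskip

A separable C*-algebra $A$ has \emph{nuclear dimension at most $m$} if there are finite-dimensional C*-algebras $E_{i,n}$, c.p.c.\ maps $\psi_{i,n}\colon A\to E_{i,n}$ and order zero maps $\varphi_{i,n}\colon E_{i,n}\to A$ such that
\begin{equation}\label{nuc}
\lim_{n\to\infty}\sum_{i=0}^m\varphi_{i,n}\psi_{i,n}(a)=a,\qquad a\in A.
\end{equation}

\noindent (N1) This property passes to hereditary subalgebras (\cite[Proposition 2.5]{WZ2}).

\medskip

\noindent (N2) If moreover $A$ has no irreducible representation of dimension at most $d$, then all matrix summands of the $E_{i,n}$ can be chosen of size at least $d+1$ (\cite[Proposition 3.4]{WZ2}).

\section{Multiplicity representations}

In this section $A$ is a separable C*-subalgebra of $C_\omega$.

Let $\rho=(\rho_n)$ be a sequence of irreducible representations of $C$ on Hilbert spaces $H_n$. It defines a representation $\rho_\omega$ of $C_\omega$ on the ultraproduct Hilbert space $H_\rho=\prod_\omega H_n$. For an irreducible representation $\pi$ of $A$ put
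$$\M(\pi,\rho)=\{T\in B(H_\pi,H_\rho)\;|\; T\pi(a)=\rho_\omega(a)T\text{ for all }a\in A\}.$$
By Schur's lemma, the formula $S^*T=\langle T,S\rangle 1$ makes $\M(\pi,\rho)$ a Hilbert space. For each unit vector $\Omega\in H_\pi$, the map $T\mapsto T\Omega$ is an isometry of $\M(\pi,\rho)$ into $H_\rho$. By uniqueness of the GNS representation, a unit vector $\xi\in H_\rho$ lies in its range if and only if
\begin{equation}\label{GNS}
\langle\rho_\omega(a)\xi,\xi\rangle=\langle\pi(a)\Omega,\Omega\rangle,\qquad a\in A.
\end{equation}
The formula
$$\sigma_{\pi,\rho}(x)T=\rho_\omega(x)T$$
defines a $*$-representation of $A'\cap C_\omega$ on $\M(\pi,\rho)$. It vanishes on $\Ann(A)$, because $\rho_\omega(x)T\pi(a)=\rho_\omega(xa)T$ and $\pi$ is non-degenerate.

\medskip

\noindent {\bf Definition} If $\M(\pi,\rho)\neq0$, we call $\sigma_{\pi,\rho}$ a \emph{multiplicity representation} of $F(A,C)$ \emph{lying over} $\pi$. We put
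$$\mu(\pi)=\sup_\rho\dim\M(\pi,\rho)\in\{0,1,2,\dots,\infty\}.$$

\begin{lemma}\label{Kaplansky}
Let $Y\in B(H_\rho)$ be a self-adjoint contraction and let $Z\subset H_\rho$ be finite. There is a self-adjoint contraction $b\in C_\omega$ such that $\rho_\omega(b)$ agrees with $Y$ on $Z$.
\end{lemma}
\begin{proof}
Let $\eta^1,\dots,\eta^s$ be an orthonormal basis of the span of $Z\cup YZ$. By the Gram--Schmidt process, we can choose representing sequences so that $\eta_n^1,\dots,\eta_n^s$ are orthonormal for almost all $n$. For these $n$, let $Y_n\in B(H_n)$ have the matrix $(\langle Y\eta^q,\eta^p\rangle)_{p,q}$ with respect to these vectors and vanish on their orthogonal complement. It is a self-adjoint contraction. By Kaplansky's density theorem there is a self-adjoint contraction $b_n\in C$ with $\|(\rho_n(b_n)-Y_n)\eta_n^p\|<1/n$ for all $p$. Take $b=(b_n)$.
\end{proof}

\begin{theorem}\label{transitivity}
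Let $\sigma=\sigma_{\pi,\rho}$ be a multiplicity representation and let $\M_0\subset\M(\pi,\rho)$ be a finite-dimensional subspace. The C*-algebra
$$\{x\in A'\cap C_\omega\;|\;\M_0\text{ reduces }\sigma(x)\}$$
is mapped onto $B(\M_0)$ by $x\mapsto\sigma(x)|_{\M_0}$. In particular, $\sigma$ is irreducible.
\end{theorem}
\begin{proof}
Let $t\in B(\M_0)$ be a self-adjoint contraction. It suffices to find a self-adjoint $x\in A'\cap C_\omega$ such that $\sigma(x)$ agrees with $t$ on $\M_0$.

Fix an orthonormal basis $T_1,\dots,T_k$ of $\M_0$ and a unit vector $\Omega\in H_\pi$. The operators $T_iT_j^*$ are matrix units commuting with $\rho_\omega(A)$. Therefore
$$Y=\sum_{i,j}\langle tT_j,T_i\rangle\, T_iT_j^*$$
is a self-adjoint contraction commuting with $\rho_\omega(A)$, and $YT_j=tT_j$ for all $j$.

Given a finite set $G\subset A$ and $\epsilon>0$, take $v_1,\dots,v_r$ from Theorem \ref{averaging}. By Lemma \ref{Kaplansky} there is a self-adjoint contraction $b\in C_\omega$ such that $\rho_\omega(b)$ agrees with $Y$ on all the vectors $\rho_\omega(v_l^*)T_j\Omega$. Then $x=\sum_l v_lbv_l^*$ is a self-adjoint contraction with $\|[a,x]\|\le\epsilon$ for $a\in G$. Moreover,
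$$\rho_\omega(x)T_j\Omega=\sum_l\rho_\omega(v_l)Y\rho_\omega(v_l^*)T_j\Omega=YT_j\,\pi\Big(\sum_l v_lv_l^*\Big)\Omega,$$
and this vector is within $\epsilon$ of $(tT_j)\Omega$.

The $\epsilon$-test now gives a self-adjoint contraction $x\in A'\cap C_\omega$ with $\rho_\omega(x)T_j\Omega=(tT_j)\Omega$ for all $j$. Since $T\mapsto T\Omega$ is injective on $\M(\pi,\rho)$, we get $\sigma(x)T_j=tT_j$.
\end{proof}

To produce intertwiners we use a standard consequence of saturation (compare \cite[Section 2]{Farah}).

\begin{lemma}\label{subrep}
Let $D\subset C_\omega$ be a separable C*-subalgebra and let $\tau$ be an irreducible representation of $D$ which vanishes on $D\cap\ker\rho_\omega$. Then there is an isometry $T\colon H_\tau\to H_\rho$ with $T\tau(y)=\rho_\omega(y)T$ for all $y\in D$.
\end{lemma}
\begin{proof}
Let $\phi$ be a vector state of $\tau$. It is pure and vanishes on $D\cap\ker\rho_\omega$, so it is a weak* limit of vector states of $\rho_\omega|_D$ (\cite[3.4.2]{Dixmier}). As $D$ is separable, the $\epsilon$-test gives a unit vector in $H_\rho$ which induces $\phi$ exactly. The cyclic subrepresentation it generates is equivalent to $\tau$.
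\end{proof}

\begin{theorem}\label{separating}
The multiplicity representations form a separating family for $F(A,C)$.
\end{theorem}
\begin{proof}
Let $x\in A'\cap C_\omega$ be positive and not in $\Ann(A)$. Choose $a\in A$ with $xa\ne0$. If each $\rho_n$ almost attains the norm of the $n$-th entry of $xa$, then $\rho_\omega(xa)\ne0$. So $D=C^*(A,x)$ has an irreducible representation $\tau$ which vanishes on $D\cap\ker\rho_\omega$ and satisfies $\tau(xa)\ne0$.

Since $x$ is central in $D$, we have $\tau(x)=\lambda1$ with $\lambda\ne0$. It follows that $\pi=\tau|_A$ is irreducible. The isometry $T$ from Lemma \ref{subrep} belongs to $\M(\pi,\rho)$, and $\sigma_{\pi,\rho}(x)T=\lambda T\neq0$.
\end{proof}

\begin{corollary}\label{subhom}
$F(A,C)$ is $k$-subhomogeneous if and only if $\mu(\pi)\le k$ for all $\pi\in\hat A$.
\end{corollary}
\begin{proof}
``Only if'' follows from Theorem \ref{transitivity}. ``If'' follows from Theorem \ref{separating}, since the irreducible representations of dimension at most $k$ form a closed subset of the spectrum (\cite[3.6.3]{Dixmier}).
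\end{proof}

\section{Fell's condition and dimension drops}

In this section $A$ is separable and $C=A$. We express the dimensions of the multiplicity representations in terms of $A$ alone.

\subsection{Fell's condition of order $k$}
An element $a\in A$ has \emph{global rank at most $k$} if its image in every irreducible representation has rank at most $k$. We use Fell's condition in the equivalent form obtained in \cite[Section 3.3]{ES}.

\medskip

\noindent {\bf Definition} (\cite{ES}) A representation $\pi\in\hat A$ satisfies \emph{Fell's condition of order $k$} if $\pi(a)\ne0$ for some $a\in A^+$ of global rank at most $k$. The algebra $A$ satisfies this condition if all $\pi\in\hat A$ do.

\medskip

The next lemma is a familiar fact from the theory of excision of pure states (\cite{AAP}).

\begin{lemma}\label{peak}
Let $\pi\in\hat A$ and let $\Omega\in H_\pi$ be a unit vector. There is a positive contraction $e\in A$ such that $\pi(e)\Omega=\Omega$ and, for every $\rho$,
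$$\{T\Omega\;|\;T\in\M(\pi,\rho)\}=\ker(1-\rho_\omega(e)).$$
\end{lemma}
\begin{proof}
Let $\phi$ be the pure state given by $\Omega$ and let $L=\{a\in A\;|\;\pi(a)\Omega=0\}$. Then $\ker\phi=L+L^*$ (\cite[2.9.1]{Dixmier}). Let $(b_j)_{j\ge1}$ be dense in the unit ball of $L$ and put $s=\sum_j2^{-j}b_j^*b_j$. By Kadison transitivity there is a positive contraction $u\in A$ with $\pi(u)\Omega=\Omega$. Put $e=u(1-s)u$. Then $\pi(e)\Omega=\Omega$, which gives the inclusion ``$\subset$''.

Let $\xi$ be a unit vector fixed by $\rho_\omega(e)$. Then
$$1=\|\rho_\omega(u)\xi\|^2-\|\rho_\omega(s^{1/2}u)\xi\|^2,$$
so $\rho_\omega(u)\xi=\xi$ and $\rho_\omega(s)\xi=0$. Hence $\rho_\omega(L)\xi=0$. The functional on $A$ given by $\xi$ therefore vanishes on $\ker\phi$ and equals $1$ at $u$. So it is $\phi$, which is condition (\ref{GNS}).
\end{proof}

\begin{proposition}\label{Fell}
A representation $\pi\in\hat A$ satisfies Fell's condition of order $k$ if and only if $\mu(\pi)\le k$. The algebra $A$ has bounded trace if and only if $\mu(\pi)<\infty$ for all $\pi\in\hat A$.
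\end{proposition}
\begin{proof}
{\bf ``Only if'':} Let $a$ have global rank at most $k$ and let $\Omega$ be a unit vector in the range of $\pi(a)$. For any $\rho$, the map $T\mapsto T\Omega$ embeds $\M(\pi,\rho)$ into the range of $\rho_\omega(a)$. This range lies in the ultraproduct of the ranges of the $\rho_n(a)$, which has dimension at most $k$.

{\bf ``If'':} Suppose $\pi$ fails Fell's condition of order $k$, and take $e$ from Lemma \ref{peak}. The element $c_n=(e-1+1/n)_+$ is not in $\ker\pi$, so $\rank\rho_n(c_n)>k$ for some irreducible $\rho_n$. Unit vectors $\xi$ in the range of $\rho_n(c_n)$ satisfy $\|\rho_n(e)\xi-\xi\|\le1/n$. Thus $\rho_\omega(e)$ fixes $k+1$ orthonormal vectors, and $\mu(\pi)>k$.

For the second statement, note that the positive elements of bounded trace span an ideal. It is dense exactly when no $\pi\in\hat A$ vanishes on it. If $a\ge0$ has bounded trace, then $(a-\epsilon)_+$ has finite global rank for every $\epsilon>0$. Conversely, positive elements of finite global rank have bounded trace. Now apply the first statement.
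\end{proof}

In view of \cite[Theorem 2.5]{ASS}, $\mu(\pi)$ is Archbold's upper multiplicity of $\pi$, and Proposition \ref{Fell} is an ultraproduct formulation of results from \cite{ASS}.

\subsection{Dimension drops of order $d$}
\hfill

\medskip

\noindent {\bf Definition} Let $d\in\mathbb N$. We say that $A$ has a \emph{dimension drop of order $d$} if there are a hereditary C*-subalgebra $B\subset A$, a character $\gamma$ of $B$ and surjective $*$-homomorphisms $\tau_n\colon B\to M_d$ such that
$$\tau_n(b)\to\gamma(b)1_d\qquad\text{for all }b\in B.$$

Characters are non-zero by convention. A drop of order $1$ is simply a hereditary subalgebra with a character. It exists exactly when $A$ has an elementary subquotient.

Recall that an irreducible representation of $A$ which is non-zero on a hereditary subalgebra $B$ restricts to an irreducible representation of $B$ on its essential subspace. Every irreducible representation of $B$ arises in this way (\cite[4.1.5, 4.1.8]{Pedersen}).

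\begin{lemma}\label{droprep}
Let $B\subset A$ be hereditary, let $\gamma$ be a character of $B$, and let $\tau_n\colon B\to M_d$ be surjective $*$-homomorphisms with $\lim_\omega\tau_n(b)=\gamma(b)1_d$ for all $b\in B$. If $c\in B^+$ and $\gamma(c)\ne0$, then
$$A'\cap A_\omega\to M_d,\qquad (x_n)\mapsto\gamma(c)^{-1}\lim_\omega\tau_n(c^{1/2}x_nc^{1/2}),$$
is unitarily equivalent to a multiplicity representation.
\end{lemma}
\begin{proof}
There are irreducible representations $\rho_n$ of $A$ and isometries $V_n\colon\mathbb C^d\to H_n$ with $\rho_n(b)=V_n\tau_n(b)V_n^*$ for $b\in B$. Likewise there are $\pi\in\hat A$ and a unit vector $\Omega\in H_\pi$ such that $\pi(b)$ is $\gamma(b)$ times the projection onto $\mathbb C\Omega$. The isometry $V=(V_n)\colon\mathbb C^d\to H_\rho$ satisfies $\rho_\omega(b)=\gamma(b)VV^*$ for $b\in B$.

If $T\in\M(\pi,\rho)$, then $\rho_\omega(c)T\Omega=\gamma(c)T\Omega$, so $T\Omega\in V\mathbb C^d$. Conversely, every unit vector $\xi\in V\mathbb C^d$ satisfies (\ref{GNS}), both sides being equal to $\gamma(c)^{-2}\gamma(cac)$. Thus $T\mapsto V^*T\Omega$ is a unitary from $\M(\pi,\rho)$ onto $\mathbb C^d$. It carries $\sigma_{\pi,\rho}(x)$ to
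$$V^*\rho_\omega(x)V=\gamma(c)^{-1}V^*\rho_\omega(c^{1/2}xc^{1/2})V=\gamma(c)^{-1}\lim_\omega\tau_n(c^{1/2}x_nc^{1/2}).\qedhere$$
\end{proof}

\begin{proposition}\label{drops}
$A$ has a dimension drop of order $d$ if and only if $F(A)$ has a multiplicity representation of dimension $d$.
\end{proposition}
\begin{proof}
{\bf ``Only if'':} This is Lemma \ref{droprep}.

{\bf ``If'':} Let $\dim\M(\pi,\rho)=d$. Take $\Omega$ and $e$ as in Lemma \ref{peak}, and let $\phi$ be the state given by $\Omega$. Then $W=\ker(1-\rho_\omega(e))$ has dimension $d$. Put $c_j=(e-1+1/j)_+$.

If for each $j$ we had $\rank\rho_n(c_j)>d$ for almost all $n$, the $\epsilon$-test would give $d+1$ orthonormal vectors in $W$. Hence some $c=c_j$ satisfies $\rank\rho_n(c)\le d$ for almost all $n$. The range of $\rho_\omega(c)$ contains $W$. So almost all of these ranks equal $d$, and $W$ is the ultraproduct of the ranges of the $\rho_n(c)$.

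For such $n$, let $V_n$ be an isometry of $\mathbb C^d$ onto the range of $\rho_n(c)$. Then $\tau_n=V_n^*\rho_n(\cdot)V_n$ is an irreducible representation of $B=\overline{cAc}$. Every unit vector in $W$ induces $\phi$, so $\lim_\omega\tau_n(b)=\phi(b)1_d$ for $b\in B$. Since $\phi(c)\ne0$, it follows that $\phi|_B$ is a character. As $B$ is separable, a subsequence of $(\tau_n)$ converges pointwise to $\phi(\cdot)1_d$.
\end{proof}

\begin{example}\label{Zpq}
The orders of the dimension drops of
$$Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q)\;|\;f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}$$
are $1$, $p$ and $q$.

Indeed, the restriction of any $\rho_\omega$ to $Z_{p,q}$ is irreducible, or consists of $q$ copies of the irreducible representation at $0$, or of $p$ copies of the one at $1$. All three cases occur.
\end{example}

\begin{example}\label{anyset}
Let $1\in S\subset\mathbb N$ and let $A_S$ be the unitization of $\bigoplus_{d\in S}c_0(\mathbb N,M_d)$. The orders of the dimension drops of this AF-algebra form the set $S$.

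Indeed, if almost all $\rho_n$ come from the same matrix summand, then $\rho_\omega|_{A_S}$ is irreducible. Otherwise it is a multiple of the character at infinity. The multiplicity is then $\lim_\omega\dim\rho_n\in S\cup\{\infty\}$, and every element of $S$ occurs.
\end{example}

\section{Multiplicities are unbounded $\Rightarrow$ $F(A,C)$ is not exact}

We return to an arbitrary separable $A\subset C_\omega$. The function $\mu$ can be unbounded in two ways.

\begin{theorem}\label{product}
Suppose $\mu$ is finite everywhere on $\hat A$ but unbounded. Then $F(A,C)$ is residually finite-dimensional and maps onto $\prod_jM_{d_j}$ for some $d_1<d_2<\dots$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{separating}. For the second, choose multiplicity representations $\sigma_j=\sigma_{\pi_j,\rho^j}$ of finite dimensions $d_1<d_2<\dots$, and unit vectors $\Omega_j\in H_{\pi_j}$. For each $j$ let $y_j$ be a contraction on $\M(\pi_j,\rho^j)$.

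The $\sigma_j$ are irreducible and pairwise inequivalent, so $\sigma_1\oplus\dots\oplus\sigma_N$ maps onto $M_{d_1}\oplus\dots\oplus M_{d_N}$. Hence for each $N$ there is a contraction $x\in A'\cap C_\omega$ with $\sigma_j(x)=y_j$ for $j\le N$.

For $x\in A'\cap C_\omega$, the equation $\sigma_j(x)=y_j$ amounts to the finitely many equations
$$\rho^j_\omega(x)T\Omega_j=(y_jT)\Omega_j,$$
where $T$ runs over a basis of $\M(\pi_j,\rho^j)$. These are equations in an ultraproduct of Hilbert spaces, so the $\epsilon$-test applies. It gives a contraction $x\in A'\cap C_\omega$ with $\sigma_j(x)=y_j$ for all $j$.
\end{proof}

\begin{theorem}\label{cones}
Suppose $\mu(\pi)=\infty$ for some $\pi\in\hat A$. Then $C_0((0,1],D)$ embeds into $F(A,C)$ for every separable C*-algebra $D$.
\end{theorem}
\begin{proof}
Fix a unit vector $\Omega\in H_\pi$ and a contraction $u\in A$ with $\pi(u)\Omega=\Omega$. For $x\in A'\cap C_\omega$ and $T\in\M(\pi,\rho)$ we have $\rho_\omega(xu)T\Omega=(\sigma_{\pi,\rho}(x)T)\Omega$. Therefore $\|xu\|\ge\|\sigma_{\pi,\rho}(x)\|$.

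Given $k$, choose $\rho$ and a $k$-dimensional subspace $\M_0\subset\M(\pi,\rho)$, and identify $B(\M_0)$ with $M_k$. By (O2), the evaluation $C_0((0,1],M_k)\to M_k$ at $1$ lifts along the surjection of Theorem \ref{transitivity}. We obtain a $*$-homomorphism $\chi_k\colon C_0((0,1],M_k)\to A'\cap C_\omega$ with
\begin{equation}\label{lower}
\|\chi_k(g)u\|\ge\|g(1)\|\qquad\text{for all }g.
\end{equation}

By Voiculescu's theorem (\cite{Voiculescu}), $E=C_0((0,1],D)$ is quasidiagonal. That is, there are c.p.c.\ maps $\alpha_j\colon E\to M_{k_j}$ which are asymptotically multiplicative and asymptotically isometric. For $f\in E$ and $s\in[0,1]$ define $f_s\in E$ by $f_s(t)=f(st)$. The maps $f\mapsto f_s$ are $*$-homomorphisms, and $s\mapsto f_s$ is a continuous path from $0$ to $f$. Define c.p.c.\ maps
$$\beta_j\colon E\to A'\cap C_\omega,\qquad\beta_j(f)=\chi_{k_j}\big(s\mapsto\alpha_j(f_s)\big).$$
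Since the $\alpha_j$ are contractive, they are asymptotically multiplicative uniformly on compact sets. Hence the $\beta_j$ are asymptotically multiplicative. By (\ref{lower}),
$$\|\beta_j(f)u\|\ge\|\alpha_j(f)\|\to\|f\|.$$

Let $E_0\subset E$ be a countable dense $*$-subalgebra over $\mathbb Q[i]$. Apply the $\epsilon$-test with $X_n$ the set of all maps $\beta\colon E_0\to C$ satisfying $\|\beta(f)\|\le\|f\|$, and extend the solution by continuity. This gives a $*$-homomorphism $\beta\colon E\to A'\cap C_\omega$ with $\|\beta(f)u\|\ge\|f\|$ for all $f\in E$. In particular, $\beta(f)\in\Ann(A)$ only for $f=0$.
\end{proof}

\begin{corollary}\label{dichotomy}
If $A$ is a separable C*-subalgebra of an ultrapower $C_\omega$, then $F(A,C)$ is either subhomogeneous or non-exact.
\end{corollary}
\begin{proof}
If $F(A,C)$ is not subhomogeneous, then $\mu$ is unbounded by Corollary \ref{subhom}. The full group C*-algebra $C^*(\mathbb F_2)$ is residually finite-dimensional, so it embeds into $\prod_jM_{d_j}$ whenever $d_j\to\infty$. It is also a quotient of its own cone. By Theorems \ref{product} and \ref{cones}, it is therefore a quotient of a subalgebra of $F(A,C)$. But $C^*(\mathbb F_2)$ is not exact, and exactness passes to subalgebras and quotients (for these facts see \cite[7.4.1, 3.7.12, 9.4.3]{BO}).
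\end{proof}

\section{$A$ has finite nuclear dimension and $F(A)$ maps onto $M_d$ $\Rightarrow$ $A$ has a dimension drop of order $d$}

We begin with two lemmas. The first is \cite[Proposition 3.2(i)]{RT} with an operator inequality in place of Cuntz comparison, and the proof is the same. The second is a form of the well-known fact that nuclear dimension provides approximately central partitions of unity (compare \cite{Winter}, \cite{RT}).

\begin{lemma}\label{cover}
Let $I$ be a separable C*-algebra of nuclear dimension at most $m$ which has no irreducible representation of dimension at most $d$. For each positive contraction $b\in I_\omega$ there are $2(m+1)$ order zero maps $\theta_j\colon M_{d+1}\to I_\omega$ with $b\le\sum_j\theta_j(1)$.
\end{lemma}
\begin{proof}
Represent $b$ by positive contractions $b_n$ and fix $n$. By (\ref{nuc}) and (N2), there are order zero maps $\varphi_i\colon E_i\to I$, $0\le i\le m$, with $b_n\le\sum_i\varphi_i(1)+1/n$, where each matrix summand $M_r$ of $E_i$ has $r\ge d+1$.

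Embed $M_{d+1}$ into $M_r$ in two ways: with maximal multiplicity starting from the upper left corner, and with multiplicity one in the lower right corner. The images of the unit add up to at least $1_r$. So there are $*$-homomorphisms $\kappa_i,\kappa_i'\colon M_{d+1}\to E_i$ with $\kappa_i(1)+\kappa_i'(1)\ge1$. Use the maps $\varphi_i\kappa_i$ and $\varphi_i\kappa_i'$ as the $n$-th entries of the $\theta_j$.
\end{proof}

\begin{lemma}\label{partition}
Let $A$ be separable of nuclear dimension at most $m$, let $G\subset A$ be finite and $\epsilon>0$. There are order zero maps $\varphi_i\colon E_i\to A$, $0\le i\le m$, with finite-dimensional domains, and elements $h_i\in\varphi_i(E_i)$ with $0\le h_i\le\varphi_i(1)$, having the following property. For each $a\in G$ there are $a_i\in\varphi_i(E_i)$ with
$$\|h_ia-a_i\|<\epsilon,\qquad\|ah_i-a_i\|<\epsilon,\qquad\Big\|a-\sum_ih_ia\Big\|<\epsilon.$$
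\end{lemma}
\begin{proof}
Represent $A_\omega$ faithfully on a Hilbert space. The maps in (\ref{nuc}) define c.p.c.\ maps $\Theta_i=(\varphi_{i,n}\psi_{i,n})_n\colon A\to A_\omega$ whose sum is the inclusion. Let $\Theta_i=V_i^*\lambda_i(\cdot)V_i$ be Stinespring dilations. For $a,b\in A$ put $X_i=\lambda_i(ab)V_i-\lambda_i(a)V_ib$. Then
$$\sum_iX_i^*X_i=\sum_i\big(\Theta_i(b^*a^*ab)-\Theta_i(b^*a^*a)b-b^*\Theta_i(a^*ab)+b^*\Theta_i(a^*a)b\big)=0.$$
Hence $\Theta_i(ab)-\Theta_i(a)b=V_i^*X_i=0$. Taking adjoints, we also get $\Theta_i(ab)=a\Theta_i(b)$ for all $a,b\in A$.

Choose a positive contraction $u\in A$ with $\|ua-a\|<\epsilon$ and $\|au-a\|<\epsilon$ for $a\in G$. Then $\Theta_i(u)a=\Theta_i(ua)$ and $a\Theta_i(u)=\Theta_i(au)$ are at distance less than $\epsilon$ from $\Theta_i(a)$. Also $\sum_i\Theta_i(u)a=ua$. So for almost all $n$ we can take $\varphi_i=\varphi_{i,n}$, $h_i=\varphi_{i,n}\psi_{i,n}(u)$ and $a_i=\varphi_{i,n}\psi_{i,n}(a)$.
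\end{proof}

\begin{theorem}\label{density}
Let $A$ be a separable C*-algebra of finite nuclear dimension and let $\sigma\colon F(A)\to M_d$ be an irreducible representation. Then $\sigma$ lies in the closure of the set of $d$-dimensional multiplicity representations. In particular, this set is non-empty, and $A$ has a dimension drop of order $d$.
\end{theorem}
\begin{proof}
Let $m$ be the nuclear dimension of $A$. Let $J\subset A'\cap A_\omega$ be the intersection of the kernels of all $d$-dimensional multiplicity representations (the whole algebra if there are none). We have to show that $\sigma(J)=0$; the last assertion then follows from Proposition \ref{drops}.

Assume otherwise. Then $\sigma(J)=M_d$, and by (O2) there is an order zero map $\chi\colon M_d\to J$ with $\sigma\circ\chi=\mathrm{id}$. Put $z=\chi(1)$. This element commutes with $A$ and with $\chi(M_d)$.

\medskip

\noindent {\bf Claim 1.} \emph{Let $c\in A$ be a positive contraction and $B=\overline{cAc}$. There are $2(m+1)$ order zero maps $\theta_j\colon M_{d+1}\to B_\omega$ with $cz\le\sum_j\theta_j(1)$.}

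\medskip

Note that $cx=c^{1/2}xc^{1/2}\in B_\omega$ for all $x\in A'\cap A_\omega$. Let $I\subset B$ be the intersection of the kernels of the irreducible representations of $B$ of dimension at most $d$. Irreducible representations of $I$ extend to $B$ on the same space, so $I$ has none of dimension at most $d$. By (N1) and Lemma \ref{cover}, it suffices to prove that $cz\in I_\omega$.

Suppose that $cz\notin I_\omega$. Then $\lim_\omega\|c^{1/2}z_nc^{1/2}+I\|>0$. So there are irreducible representations $\tau_n$ of $B$ of dimension at most $d$ with $\lim_\omega\|\tau_n(c^{1/2}z_nc^{1/2})\|>0$. Almost all of them have the same dimension $r\le d$, and we may assume that all do. Define a $*$-homomorphism
$$\tau_\omega\colon B_\omega\to M_r,\qquad\tau_\omega((b_n))=\lim_\omega\tau_n(b_n).$$
Then $y\mapsto\tau_\omega(c\chi(y))$ is a non-zero order zero map $M_d\to M_r$. By (O1), $r=d$, this map is surjective, and $\tau_\omega(cz)=\lambda1_d$ with $\lambda>0$.

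For $b\in B$ and $y\in M_d$ we have
$$(c\chi(y))\,b\,(cz)=cbc\,\chi(y)z=(cz)\,b\,(c\chi(y)).$$
Applying $\tau_\omega$, we see that $\tau_\omega(b)$ commutes with all of $M_d$. Thus $\tau_\omega(b)=\gamma(b)1_d$ for a $*$-homomorphism $\gamma\colon B\to\mathbb C$. Since $c\ge cz$, we have $\gamma(c)\ge\lambda>0$. By Lemma \ref{droprep}, $x\mapsto\gamma(c)^{-1}\tau_\omega(cx)$ is equivalent to a $d$-dimensional multiplicity representation. It does not vanish at $z\in J$. This contradiction proves Claim 1.

\medskip

\noindent {\bf Claim 2.} \emph{Let $\varphi\colon E\to A$ be an order zero map with $E$ finite-dimensional. There are $4(m+1)$ order zero maps $\theta_j\colon M_{d+1}\to\varphi(E)'\cap A_\omega$ with $\varphi(1)z\le\sum_j\theta_j(1)$.}

\medskip

Write $\varphi=w\nu(\cdot)$ as in (O1). Let $e^s_{pq}\in A^{**}$ be the images under $\nu$ of the matrix units of $E$, where $s$ labels the summands. We compute in $(A^{**})_\omega\supset A_\omega$.

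Fix $L\in\mathbb N$ and put
$$g_l(t)=\max(0,1-|Lt-l|),\qquad B_l=\overline{g_l(w)Ag_l(w)},\qquad 1\le l\le L.$$
Then $\sum_lg_l(w)\ge w$, and $B_lB_{l'}=0$ when $|l-l'|\ge2$. Both $w$ and $\nu(E)$ multiply $B_l$ into itself. Since $g_l$ vanishes where $|t-l/L|\ge1/L$, we have
\begin{equation}\label{smallcomm}
\|[w,x]\|=\|[w-l/L,x]\|\le2\|x\|/L,\qquad x\in(B_l)_\omega.
\end{equation}

Apply Claim 1 to the positive contractions $c_{l,s}=g_l(w)e^s_{11}\in B_l$. We get order zero maps $\theta_{j,l,s}$, $j\le2(m+1)$, with ranges in $e^s_{11}(B_l)_\omega e^s_{11}$. Set
$$\theta_{j,l}(y)=\sum_{s,p}e^s_{p1}\,\theta_{j,l,s}(y)\,e^s_{1p}.$$
The summands have orthogonal ranges, so $\theta_{j,l}$ is an order zero map into $(B_l)_\omega$. Its range commutes with $\nu(E)$. The elements $v_{l,s,p}=e^s_{p1}c_{l,s}^{1/2}$ lie in $A$ and hence commute with $z$. Therefore
\begin{equation}\label{levelwise}
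\sum_j\theta_{j,l}(1)\ge\sum_{s,p}v_{l,s,p}\,z\,v_{l,s,p}^*=\sum_{s,p}g_l(w)e^s_{pp}\,z=g_l(w)z.
\end{equation}

For each $j$, form the two order zero maps $\sum_{l\text{ even}}\theta_{j,l}$ and $\sum_{l\text{ odd}}\theta_{j,l}$. By (\ref{levelwise}), the values of these $4(m+1)$ maps at $1$ add up to at least $wz$. Let $\theta$ be one of them. The commutators $[w,\theta_{j,l}(y)]$ which occur in $[w,\theta(y)]$ lie in mutually orthogonal algebras $(B_l)_\omega$. So (\ref{smallcomm}) gives
$$\|[\varphi(f),\theta(y)]\|=\|\nu(f)[w,\theta(y)]\|\le2\|f\|\|y\|/L,\qquad f\in E,\ y\in M_{d+1}.$$
As $L$ was arbitrary, Claim 2 follows from the $\epsilon$-test.

\medskip

Now let $G\subset A$ be finite and $\epsilon>0$. Take $\varphi_i$ and $h_i$ from Lemma \ref{partition}, and let $\theta_{i,j}$ be the maps given by Claim 2 for $\varphi_i$. Since $h_i$ commutes with their ranges, the maps
$$\Gamma_{i,j}=h_i\theta_{i,j}(\cdot),\qquad 0\le i\le m,\quad 1\le j\le4(m+1),$$
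are order zero maps. For $a\in G$, the element $a_i$ also commutes with the range of $\theta_{i,j}$, so
$$\|[\Gamma_{i,j}(y),a]\|=\|\theta_{i,j}(y)(h_ia-a_i)+(a_i-ah_i)\theta_{i,j}(y)\|\le2\epsilon\|y\|.$$
Moreover,
$$\sum_j\Gamma_{i,j}(1)\ge h_i^{1/2}\varphi_i(1)z\,h_i^{1/2}\ge h_i^2z.$$
Put $h=\sum_ih_i$. Then $\|h\|\le m+1$, $\|ha-a\|<\epsilon$ for $a\in G$, and $h^2\le(m+1)\sum_ih_i^2$. Consequently
\begin{equation}\label{domination}
hzh\le(m+1)\sum_{i,j}\Gamma_{i,j}(1).
\end{equation}

The number of maps does not depend on $G$ or $\epsilon$. Hence the $\epsilon$-test gives order zero maps $\Gamma_{i,j}\colon M_{d+1}\to A'\cap A_\omega$ and a positive $h\in A_\omega$ such that (\ref{domination}) holds and $ha=a$ for all $a\in A$. Then $h\in A'\cap A_\omega$ and $hzh-z\in\Ann(A)$. By (O1), $\sigma\circ\Gamma_{i,j}=0$. Applying $\sigma$ to (\ref{domination}) gives $1_d=\sigma(z)\le0$, a contradiction.
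\end{proof}

Finite nuclear dimension cannot be replaced by nuclearity, or even by subhomogeneity. The obstruction below is an Euler class. Robert and R{\o}rdam used obstructions of this type to find characters on products of C*-algebras which have none (\cite{RR}).

\begin{example}\label{Euler}
Let $L_n$ be the tautological line bundle over $X_n=\mathbb CP^n$. Let $B_n$ be the C*-algebra of endomorphisms of the bundle $\mathbb C^2\oplus L_n$, and let $A$ be the unitization of $\bigoplus_nB_n$. Then $A$ has no dimension drop of order $2$, but $F(A)$ has a $2$-dimensional irreducible representation.

\medskip

Indeed, the irreducible representations of $A$ are the $3$-dimensional point evaluations and the character $\gamma$ at infinity. If almost all $\rho_n$ are evaluations at points of one fixed $X_j$, then $\rho_\omega|_A$ is again a point evaluation. Otherwise it is $\gamma$ or $\gamma\oplus\gamma\oplus\gamma$. By Proposition \ref{drops}, only drops of orders $1$ and $3$ occur.

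Restricting the $n$-th entry of a sequence to $X_n$ defines a $*$-homomorphism $F(A)\to Q=\prod_\omega B_n$. It is surjective, because every bounded sequence with $n$-th entry in $B_n$ is central. Let $q=(q_n)\in Q$, where $q_n$ is the projection onto $L_n$.

Suppose $q$ is full in $Q$. Then $1=\sum_{j=1}^Ny_j^*qy_j$ for some $y_j\in Q$. Hence $\sum_jy_{j,n}^*q_ny_{j,n}$ is invertible in $B_n$ for some $n\ge N$. Let $\xi$ be a non-zero constant section of the summand $\mathbb C^2$. The sections $q_ny_{j,n}\xi$, $j\le N$, of $L_n$ have no common zero. This is impossible, since the Euler class $c_1(L_n)^N$ of $L_n^{\oplus N}$ is non-zero for $N\le n$.

So the quotient of $Q$ by the ideal generated by $q$ is non-zero. It is also a quotient of $(1-q)Q(1-q)\cong M_2(\prod_\omega C(X_n))$, and therefore all its irreducible representations are $2$-dimensional.
\end{example}

\section{When central sequence algebras are exact or residually finite-dimensional}

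\begin{proof}[Proof of the Main Theorem]
Part (1) consists of Theorem \ref{transitivity}, Theorem \ref{separating} and Proposition \ref{Fell}.

In part (2), Proposition \ref{Fell} shows that $\mu$ is unbounded, and that it is finite everywhere exactly when $A$ has bounded trace. So Theorem \ref{product} applies in the first case and Theorem \ref{cones} in the second.

In part (3), a drop of order $d$ yields a $d$-dimensional irreducible representation by Proposition \ref{drops} and Theorem \ref{transitivity}. This direction does not use nuclear dimension. The remaining assertions are Theorem \ref{density}.
\end{proof}

By part (3) and Example \ref{anyset}, every subset of $\mathbb N$ containing $1$ is the set of finite dimensions of irreducible representations of $F(A)$ for some unital AF-algebra $A$.

\begin{corollary}
For a separable C*-algebra $A$, the following are equivalent:
\begin{enumerate}
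\item $A$ satisfies Fell's condition of some order;
\item $F(A)$ is subhomogeneous;
\item $F(A)$ is type I;
\item $F(A)$ is nuclear;
\item $F(A)$ is exact.
\end{enumerate}
\end{corollary}
\begin{proof}
The equivalence of (1) and (2) is due to \cite{ES}, and is recovered by Corollary \ref{subhom} and Proposition \ref{Fell}. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) hold for all C*-algebras, and (5)$\Rightarrow$(2) is Corollary \ref{dichotomy}.
\end{proof}

\begin{corollary}\label{RFD}
For a separable C*-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ has bounded trace;
\item $F(A)$ is residually finite-dimensional;
\item $F(A)$ is residually type I;
\item $F(A)$ has a separating family of $*$-homomorphisms into exact C*-algebras;
\item no non-zero positive element of $F(A)$ vanishes under all tracial states.
\end{enumerate}
\end{corollary}
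\begin{proof}
Proposition \ref{Fell} and Theorem \ref{separating} give (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) and (2)$\Rightarrow$(5) are clear.

Suppose (1) fails. By Proposition \ref{Fell} and Theorem \ref{cones}, $F(A)$ contains all separable cones. The cone over $K(\ell^2)$ is stable, so every bounded trace vanishes on it, and (5) fails.

Next, the Calkin algebra is simple and contains $C^*(\mathbb F_2)$. Hence it has a separable simple subalgebra $D$ containing $C^*(\mathbb F_2)$ (\cite[II.8.5]{Blackadar}). Irreducible representations of $C_0((0,1],D)$ factor through point evaluations. So each non-zero quotient of this cone maps onto $D$ and is not exact. Thus every $*$-homomorphism from $F(A)$ into an exact C*-algebra vanishes on this cone, and (4) fails.
\end{proof}

Algebras with bounded trace are CCR, so Corollary \ref{RFD} contains \cite[Theorem 9]{ES} and extends its conclusion to all separable non-CCR algebras.

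We end with simple algebras. For simple unital $A$, Farah and Tikuisis showed that $F(A)$ has trivial center (\cite[Corollary 2]{Farah}). Multiplicity representations give more.

\begin{corollary}
If $A$ is separable and simple, then every multiplicity representation of $F(A)$ is faithful. In particular, $F(A)$ is primitive.
\end{corollary}
\begin{proof}
Fix $\pi$ and $\rho$. Each $\rho_n$ is faithful, hence so is $\rho_\omega$. Let $x\in A'\cap A_\omega$ be positive and not in $\Ann(A)$. As in the proof of Theorem \ref{separating}, $D=C^*(A,x)$ has an irreducible representation $\tau$ with $\tau|_A\ne0$ and $\tau(x)=\lambda1\ne0$.

Since $A$ is simple, $\tau(D)=\tau(A)+\mathbb C1$ contains $\tau(A)\cong A$ as an ideal. Extend $\pi$ from this ideal to $\tau(D)$ and compose with $\tau$. We obtain an irreducible representation of $D$ which extends $\pi$ and sends $x$ to $\lambda1$. By Lemma \ref{subrep}, there is a non-zero $T\in\M(\pi,\rho)$ with $\sigma_{\pi,\rho}(x)T=\lambda T$. So $\sigma_{\pi,\rho}$ is faithful on $F(A)$, and it is irreducible by Theorem \ref{transitivity}.
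\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. 38 (1986).

\bibitem{AP} C. A. Akemann and G. K. Pedersen, \emph{Central sequences and inner derivations of separable C*-algebras}, Amer. J. Math. 101 (1979).

\bibitem{AK} H. Ando and E. Kirchberg, \emph{Non-commutativity of the central sequence algebra for separable non-type I C*-algebras}, J. London Math. Soc. 94 (2016).

\bibitem{ASS} R. J. Archbold, D. W. B. Somerset and J. S. Spielberg, \emph{Upper multiplicity and bounded trace ideals in C*-algebras}, J. Funct. Anal. 146 (1997).

\bibitem{Blackadar} B. Blackadar, \emph{Operator algebras}, Springer, 2006.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{Dixmier} J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

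\bibitem{ES} D. Enders and T. Shulman, \emph{Commutativity of central sequence algebras}, Adv. Math. 401 (2022); arXiv:2106.00271.

\bibitem{Farah} I. Farah, \emph{A new bicommutant theorem}, Pacific J. Math. 288 (2017); arXiv:1603.02105.

\bibitem{FH} I. Farah and I. Hirshberg, \emph{A dichotomy for central sequence algebras}, arXiv:2311.18771.

\bibitem{HP} D. Hadwin and H. Pendharkar, \emph{Central sequences in subhomogeneous unital C*-algebras}, Bull. Aust. Math. Soc.; arXiv:2005.09239.

\bibitem{Kirchberg} E. Kirchberg, \emph{Central sequences in C*-algebras and strongly purely infinite algebras}, in: Operator Algebras: The Abel Symposium 2004, Springer, 2006.

\bibitem{KOS} A. Kishimoto, N. Ozawa and S. Sakai, \emph{Homogeneity of the pure state space of a separable C*-algebra}, Canad. Math. Bull. 46 (2003); arXiv:math/0110152.

\bibitem{Loring} T. A. Loring, \emph{Lifting solutions to perturbing problems in C*-algebras}, Amer. Math. Soc., 1997.

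\bibitem{OA1} OpenAI, \emph{The Kirchberg--R{\o}rdam character criterion}, preprint, September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Nuclear dimension and Jiang--Su stability without elementary subquotients}, preprint, September 2026, github.com/openai/math.

\bibitem{Pedersen} G. K. Pedersen, \emph{C*-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Phillips} J. Phillips, \emph{Central sequences and automorphisms of C*-algebras}, Amer. J. Math. 110 (1988).

\bibitem{RR} L. Robert and M. R{\o}rdam, \emph{Divisibility properties for C*-algebras}, Proc. London Math. Soc. 106 (2013).

\bibitem{RT} L. Robert and A. Tikuisis, \emph{Nuclear dimension and $\mathcal Z$-stability of non-simple C*-algebras}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1308.2941.

\bibitem{Voiculescu} D. Voiculescu, \emph{A note on quasi-diagonal C*-algebras and homotopy}, Duke Math. J. 62 (1991).

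\bibitem{Winter} W. Winter, \emph{Nuclear dimension and $\mathcal Z$-stability of pure C*-algebras}, Invent. Math. 187 (2012).

\bibitem{WZ1} W. Winter and J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. 2 (2009).

\bibitem{WZ2} W. Winter and J. Zacharias, \emph{The nuclear dimension of C*-algebras}, Adv. Math. 224 (2010).

\end{thebibliography}

\end{document}
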